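# A sharp $H$ theorem and the tail of the force distribution in isostatic granular materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metzger's maximum entropy theory of contact forces leads to a nonlinear recursion that was solved numerically, in approximation, for frictionless disks. This paper treats the theory rigorously for frictionless spheres in every dimension $d\ge2$, at the isostatic coordination number $Z=2d$. For every bounded fabric factor, isotropic or not, $H$ is bounded below, attains its minimum, and decreases under the recursion. Without steric exclusion the minimum is found exactly, because isostaticity turns the problem into the critical Sobolev inequality. The force distribution is then $P(f)\propto f^{d-1}K_{(d-1)/2}(af)^2$, a pure exponential for disks. With steric exclusion the tail is neither exponential nor Gaussian. For equal spheres every stationary state has $-\log P(f)$ of exact order $f\,2^{\log^*f}$, where $\log^*$ is the iterated logarithm. The base 2 is the secant of the exclusion angle.

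## I. Introduction

Edwards proposed that the stable states of a powder be given equal weight [1]. Metzger applied this to the contact forces of rigid, frictionless disks with four contacts each, neglecting correlations that travel around closed loops of grains [2]. He later made that neglect the starting point, as a granular *stosszahlansatz*, and obtained an analog of Boltzmann's $H$ theorem [3]. Its equilibrium condition is a recursion between the density of single grain states and the force distribution $P(f)$. Monte Carlo solutions appeared to have an exponential tail [2], and they agree well with discrete element simulations [3,4]. Those papers do not show that $H$ is bounded below or that the recursion has a solution, and they do not determine the tail analytically.

Other theories fall into two groups. The $q$ model [5] and the Boltzmann-type equations of Edwards, Grinev and coworkers [6] have exact solutions with exponential tails, but they work with scalar or projected forces. The cavity method of Bo *et al.* [7] keeps vector force balance and steric exclusion, but it is solved numerically and finds an approximately exponential decay. In the hyperstatic force network ensemble, by contrast, simulations and entropy arguments give a Gaussian tail in two dimensions [8]. To the author's knowledge, no isostatic theory with both vector force balance and steric exclusion has had its tail determined.

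This paper will take the functional $H$ of Ref. [3] as given and prove three results about it, in all dimensions. Section III shows that the maximum entropy state exists for any bounded fabric factor. Section IV finds that state and the sharp bound on $H$ when there is no steric exclusion. Section V shows that steric exclusion always destroys the exponential tail, and finds the law that replaces it. The *stosszahlansatz* itself remains a physical assumption.

## II. The Granular Contact Force Entropy

### A. Single grain states

A contact force is a vector $\mathbf f=f\mathbf n$ with $f>0$ and $|\mathbf n|=1$. Contacts are counted with the measure $dm=df\,d\mathbf n=f^{1-d}d^d\mathbf f$, and $\|\cdot\|$ denotes the norm of $L^2(m)$. A grain state is $g=(\mathbf f_1,\dots,\mathbf f_Z)$ with $Z=2d$. Grain states are counted with

$$\mathcal Dg=G(\mathbf n_1,\dots,\mathbf n_Z)\,\delta^d\Big(\sum_i\mathbf f_i\Big)\prod_i dm_i. \tag{1}$$

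The fabric factor $G$ is measurable, with $0\le G\le1$. It is unchanged by permuting the contacts or by reversing all of them, and we assume that $\mathcal Dg$ is not the zero measure. Reference [3] parametrizes force balance by Cartesian loads. The Jacobian of that change of variables depends only on the angles and is included here in $G$.

A *state* is a probability density $\rho$ with respect to $\mathcal Dg$. Its force distribution $P(\mathbf f)$ is the average of its $Z$ single contact densities with respect to $m$. Newton's third law requires $P(-\mathbf f)=P(\mathbf f)$. The functional of Ref. [3] is

$$H[\rho]=\int\mathcal Dg\,\rho\log\frac{\rho}{\Upsilon},\qquad \Upsilon=\prod_i\sqrt{P(\mathbf f_i)}. \tag{2}$$

It has the form of a Bethe free energy [9]. Placing $G$ in the measure shifts $H$ by a function of the fabric alone. A minimizer of Eq. (2) is therefore also the maximum entropy state among all states with its own fabric.

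### B. Stationary states

For functions of one contact force, define

$$T(q_1,\dots,q_Z)=\int\mathcal Dg\prod_iq_i(\mathbf f_i),\qquad \int dm\,\psi\,\mathcal Tq=T(\psi,q,\dots,q), \tag{3}$$

and write $T(q)=T(q,\dots,q)$. Let $D$ denote relative entropy. With $q=\sqrt P$, Eq. (2) becomes

$$H[\rho]=D\big(\rho\,\|\,\Upsilon/T(q)\big)-\log T(q). \tag{4}$$

This passage between entropy and a multilinear integral is the one used for Brascamp–Lieb inequalities [10].

Call $q$ *admissible* if it is even and nonnegative with $\|q\|=1$. The density $\prod_iq(\mathbf f_i)/T(q)$ has force distribution $q\,\mathcal Tq/T(q)$. This equals $q^2$ if

$$\mathcal Tq=\lambda q,\qquad\lambda=T(q)>0. \tag{5}$$

An admissible solution of Eq. (5) will be called a *stationary state*, with $P=q^2$. This is the equilibrium condition of Ref. [3] with the stress multipliers set to zero, a choice justified in Sec. III C.

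### C. The role of isostaticity

Multiplying all forces by $a$ changes $H$ by $(d-Z/2)\log a$. Hence $H$ is invariant under dilation precisely when $Z=2d$. The same coincidence makes $T$ bounded, as we now show.

Put $\phi=f^{1/2}q$ and $u=f^{1-d}q$, and define

$$d\omega=dm/f,\qquad d\kappa=\mathcal Dg\prod_if_i^{-1/2}.$$

Then $T=\int d\kappa\prod_i\phi_i$ and $\|q\|=\|\phi\|_{L^2(\omega)}$. Let $Z'=Z/(Z-1)$, so that $(d-\tfrac12)Z'=d$. For nonnegative functions, Young's convolution inequality gives

$$T\le(u_1*\cdots*u_Z)(0)\le\prod_i\|u_i\|_{L^{Z'}(\mathbb R^d)}=\prod_i\|\phi_i\|_{L^{Z'}(\omega)}. \tag{6}$$

For $G=1$, each single contact marginal of $\kappa$ is $f^{1/2}k^{*(Z-1)}d\omega$, where $k=f^{1/2-d}$. Riesz kernels obey $f^{\alpha-d}*f^{\beta-d}\propto f^{\alpha+\beta-d}$ for $\alpha,\beta>0$ with $\alpha+\beta<d$. Since $(Z-1)/2=d-\tfrac12$, the marginal is a finite constant times $d\omega$.

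Now let $E$ be a set of grain states invariant under permutations, rotations and dilations. For $G=1$, the restriction of $\kappa$ to $E$ has marginals $\eta(E)\,d\omega$ for a finite constant $\eta(E)$. For every $G\le1$, Hölder's inequality then gives

$$\int_Ed\kappa\prod_i\phi_i\le\eta(E)\prod_i\|\phi_i\|_{L^Z(\omega)}.$$

Write $\phi_i=\phi_i^{1/Z}\phi_i^{1/Z'}$ and apply the Cauchy–Schwarz inequality. Using the last bound on $\phi_i^{2/Z}$ and Eq. (6) on $\phi_i^{2/Z'}$, we obtain

$$\int_Ed\kappa\prod_i\phi_i\le\eta(E)^{1/2}\prod_i\|q_i\|. \tag{7}$$

In particular, $T$ is a bounded multilinear form on $L^2(m)$.

Below, $c$ and $C$ denote positive constants that may change from line to line. Pointwise statements hold almost everywhere.

## III. Granular $H$ Theorem

### A. Existence of the maximum entropy state

Let $\Lambda$ be the supremum of $T(q)$ over admissible $q$. It is positive, and it is finite by Eq. (7).

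**Theorem 1.** *Every state satisfies*

$$H[\rho]\ge-\log\Lambda, \tag{8}$$

*and equality is attained. Every minimizer is a stationary state. If $H[\rho_k]\to-\log\Lambda$, then after suitable dilations a subsequence of the force distributions converges in $L^1(m)$ to that of a minimizer.*

Equation (8) follows from Eq. (4). For the rest, we first show that near maximizers of $T$ nearly solve Eq. (5).

Let $q$ be admissible and put $r=\mathcal Tq-T(q)q$. Then $r$ is orthogonal to $q$, its inner product with $\mathcal Tq$ is $\|r\|^2$, and $\|r\|\le C$. For $0<\epsilon\le1/\Lambda$, the function $q+\epsilon r$ is even and nonnegative. Expanding $T$ gives

$$T(q)+(Z\epsilon-C\epsilon^2)\|r\|^2\le T(q+\epsilon r)\le\Lambda(1+\epsilon^2\|r\|^2)^d.$$

With a small fixed $\epsilon$, it follows that

$$\|\mathcal Tq-T(q)q\|^2\le C\,[\Lambda-T(q)]. \tag{9}$$

Take admissible $q_k$ with $T(q_k)\to\Lambda$. Appendix A shows that, after dilations and passage to a subsequence, $q_k$ converges weakly to some $q\ne0$ and $\mathcal Tq_k$ converges weakly to $\mathcal Tq$. By Eq. (9), $\mathcal Tq=\Lambda q$. Therefore

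$$\Lambda\|q\|^2=T(q)\le\Lambda\|q\|^Z.$$

This forces $\|q\|=1$, so the convergence is strong. The state $\rho=\prod_iq(\mathbf f_i)/\Lambda$ has $P=q^2$ and $H=-\log\Lambda$.

Conversely, Eq. (4) shows that any minimizer has $\rho=\Upsilon/\Lambda$ and $T(\sqrt P)=\Lambda$. It is then stationary by Eq. (9). Equation (4) also shows that $T(\sqrt{P_k})\to\Lambda$ along any minimizing sequence, which gives the last assertion and completes the proof.

If $G$ is rotation invariant, the same argument restricted to isotropic $q$ produces an isotropic stationary state.

### B. Behavior of $H$ in the recursion

Start from an even $P_0$ with $T(\sqrt{P_0})>0$. The recursion of Refs. [2,3] sets $\rho_k=\Upsilon[P_k]/T_k$, where $T_k=T(\sqrt{P_k})$, and takes $P_{k+1}$ to be the force distribution of $\rho_k$. Equations (2) and (4) give two expressions for $H$:

$$H[\rho_k]=-\log T_k-d\,D(P_{k+1}\|P_k)=-\log T_{k+1}+D(\rho_k\|\rho_{k+1}).$$

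All terms are finite, since $D(P_{k+1}\|P_k)\le\log(\|\mathcal T\sqrt{P_k}\|^2/T_k^2)$ by Jensen's inequality. Subtracting the first expression at $k+1$ from the second at $k$ yields

$$H[\rho_k]-H[\rho_{k+1}]=D(\rho_k\|\rho_{k+1})+d\,D(P_{k+2}\|P_{k+1})\ge0. \tag{10}$$

This is the alternating minimization familiar from Blahut's algorithm [11]. Thus $H$ decreases strictly until a fixed point is reached. By Eq. (8) it has a finite limit, and the entropy production is summable.

### C. Vanishing of the stress multipliers

Reference [3] includes a factor $e^{-\beta_xw_x-\beta_yw_y}$ to fix the loads $w_x$ and $w_y$. At isostaticity this factor is absent from the maximum entropy state.

To see this, define the stress by $\sigma=\int dm\,P f\,\mathbf n\otimes\mathbf n$. The same argument applies to the loads. Let $\rho_*$ be a minimizer. Its stress $\sigma_*$ is finite by Appendix B. Let $\rho'$ be any state with finite $H$ and finite stress $\sigma'$.

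Dilate $\rho_*$ by $a/(1-\epsilon)$ and $\rho'$ by $1/\epsilon$, and mix them with weights $1-\epsilon$ and $\epsilon$. The mixture $\rho_\epsilon$ has stress $a\sigma_*+\sigma'$. Its $\Upsilon$ is at least $(1-\epsilon)^d$ times that of the first component, and at least $\epsilon^d$ times that of the second. Convexity of $x\log x$ then gives

$$H[\rho_\epsilon]\le(1-\epsilon)\big\{H[\rho_*]-d\log(1-\epsilon)\big\}+\epsilon\big\{H[\rho']-d\log\epsilon\big\}. \tag{11}$$

The right side tends to $-\log\Lambda$ as $\epsilon\to0$.

Every interior point of the cone of stresses attainable with finite $H$ can be written as $a\sigma_*+\sigma'$ with $a>0$. Prescribing such a stress therefore does not raise the infimum of $H$. A constrained minimizer, if there is one, is an unconstrained minimizer and solves Eq. (5).

## IV. An Exact Derivation of $P(f)$ Without Steric Exclusion

Take $G=1$ and define $v(\mathbf x)=\int dm\,q(\mathbf f)e^{i\mathbf f\cdot\mathbf x}$, the Fourier transform of $u$. It is real and even. The convolution theorem and Plancherel's theorem give

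$$T(q)=(2\pi)^{-d}\int v^{2d}\,d^dx,\qquad \|q\|^2=(2\pi)^{-d}\int\big|(-\Delta)^{(d-1)/4}v\big|^2d^dx. \tag{12}$$

These identities are immediate for bounded $q$ with compact support away from the origin. They extend to $L^2(m)$ by continuity, using Eq. (7) and the following theorem.

Lieb's sharp inequality [12], in its Sobolev form [13], states that for $0<s<d/2$,

$$\|v\|^2_{L^{2d/(d-2s)}}\le\frac{\Gamma(\frac d2-s)}{(4\pi)^s\,\Gamma(\frac d2+s)}\left[\frac{\Gamma(d)}{\Gamma(\frac d2)}\right]^{2s/d}\|(-\Delta)^{s/2}v\|_{L^2}^2. \tag{13}$$

Equality holds only for multiples of $(a^2+|\mathbf x-\mathbf x_0|^2)^{s-d/2}$ with $a>0$, and it holds for all of these.

Equation (12) calls for $s=(d-1)/2$. The critical exponent $2d/(d-2s)$ is then $2d$, which is exactly the isostatic coordination number. Evenness forces $\mathbf x_0=0$, so the optimizers are $v\propto(a^2+|\mathbf x|^2)^{-1/2}$.

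To invert the transform, write $v\propto\int_0^\infty t^{-1/2}e^{-t(a^2+|\mathbf x|^2)}dt$. Then

$$u\propto\int_0^\infty t^{-(d+1)/2}e^{-a^2t-f^2/4t}\,dt\propto f^{-(d-1)/2}K_{(d-1)/2}(af),$$

where $K$ is the modified Bessel function. This is positive, so it yields an admissible $q$. Combining Eqs. (4), (12) and (13) proves the following.

**Theorem 2.** *For every $G\le1$ and every state,*

$$H[\rho]\ge-\log\frac{\pi^{d^2/2}\,\Gamma(d)^{d-1}}{\Gamma(d-\frac12)^d\,\Gamma(\frac d2)^{d-1}}. \tag{14}$$

*For $G=1$ the bound is sharp. Equality holds if and only if $\rho\propto\Upsilon$ and, for some $a>0$,*

$$P(\mathbf f)\propto f^{d-1}K_{(d-1)/2}(af)^2. \tag{15}$$

Thus the maximum entropy state is unique up to the unit of force. Its isotropy is a conclusion and was not assumed.

For disks, Eq. (14) reads $H\ge-\log4\pi$. As a check, $q=e^{-f}$ has $v=2\pi(1+|\mathbf x|^2)^{-1/2}$, $T(q)=4\pi^3$ and $\|q\|^2=\pi$, so that $T(q)/\|q\|^4=4\pi$. With unit mean force, the distributions of force magnitudes are

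$$P(f)=e^{-f}\quad(d=2),\qquad P(f)=\frac{32a}{3\pi^2}\,[af\,K_1(af)]^2,\quad a=\frac{64}{9\pi^2}\quad(d=3).$$

In every dimension $P(0)$ is finite and positive, and the tail decays at a finite exponential rate.

## V. The Tail of $P(f)$ With Steric Exclusion

### A. The effect of the exclusion angle

Two contacts on a real grain cannot be closer than some angle $\theta_0$. Let $\gamma=\cos\theta_0\in(0,1)$, and let $A$ be the set on which $\mathbf n_i\cdot\mathbf n_j\le\gamma$ for all $i\ne j$. Equal spheres have $\gamma=1/2$. Let $\log^*f$ be the number of times that the natural logarithm must be applied to $f$ to reach a value at most 1.

**Theorem 3.** *Suppose that $c_0\mathbf 1_A\le G\le\mathbf 1_A$ for some $c_0>0$. For every stationary state there are positive constants $c$, $C$ and $f_0$ such that, in every direction and for $f\ge f_0$,*

$$\exp\!\big(-Cf\,\gamma^{-\log^*f}\big)\le P(\mathbf f)\le\exp\!\big(-cf\,\gamma^{-\log^*f}\big). \tag{16}$$

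The theorem applies in particular to the minimizers of Theorem 1. It requires neither isotropy nor any assumed decay of $P$.

The following picture is only heuristic, but it guides the proof. A large force travels along a nearly straight chain, and aligning each grain costs an entropy of order $\log f$. The chain weakens by shedding force into side contacts. To make the alignment cost negligible, it must shed in portions $s$ somewhat larger than $\log f$. Steric exclusion allows a side contact carrying $s$ to relieve the chain of only $\gamma s$. The cost per unit force should therefore satisfy $W(f)\approx W(\log f)/\gamma$, which is solved by $\gamma^{-\log^*f}$.

### B. The upper bound

We use exponential moments, as is customary for tails in kinetic theory [14]. Appendix B shows that $d\mu=q\,dm$ is a finite measure. For a cutoff $R$, define

$$L(z)=\int d\mu\;e^{z\min(f,R)},\qquad y(z)=\log\frac{L(z)}{L(0)}.$$

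The function $y$ is increasing, with $y(0)=0$. All constants below are independent of $R$.

*The steric inequality.* Let $\mathbf F=\sum_{i\ge2}\mathbf f_i$. Label the largest of these forces $f_2$, and put $S=\sum_{i\ge3}f_i$. On $A$,

$$|\mathbf F|^2\le f_2^2+2\gamma f_2S+S^2=(f_2+S)^2-2(1-\gamma)f_2S.$$

Fix $0<\epsilon\le1-\gamma$ and put $b=(1-\gamma)/Z^2$. Since $S\le(Z-2)f_2$, we have

$$|\mathbf F|\le\begin{cases}f_2+(\gamma+\epsilon)S,&S\le\epsilon f_2,\\[2pt](1-b\epsilon)(f_2+S),&S>\epsilon f_2.\end{cases} \tag{17}$$

*A differential inequality.* Integrate Eq. (5) against $f^{d-1}e^{z\min(f,R)}dm$. The delta function removes $\mathbf f_1$ and leaves

$$\lambda\int d\mu\,f^{d-1}e^{z\min(f,R)}=\int G\,e^{z\min(|\mathbf F|,R)}\prod_{i\ge2}d\mu_i.$$

If $f_2\ge R$, the exponential on the right is at most $e^{z\min(f_2,R)}$. Otherwise all of $f_2,\dots,f_Z$ are below $R$, and we apply Eq. (17). There are $Z-1$ choices for the largest force, so

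$$\lambda L^{(d-1)}(z)\le(Z-1)\,L(z)\,L\big((\gamma+\epsilon)z\big)^{Z-2}+L\big((1-b\epsilon)z\big)^{Z-1}.$$

Here $L^{(d-1)}$ is the derivative of order $d-1$. Jensen's inequality gives $(y')^{d-1}\le L^{(d-1)}/L$. Hence, with $C$ independent of $\epsilon$,

$$y'(z)^{d-1}\le C\left[e^{(Z-2)y((\gamma+\epsilon)z)}+e^{(Z-1)y((1-b\epsilon)z)-y(z)}\right]. \tag{18}$$

Since $Z-2=2(d-1)$, a first consequence is $y'\le Ce^{2y}$. Thus $y\le1$ on an interval $[0,z_*]$ that does not depend on $R$.

*Integration.* Fix $z$. By Eq. (18), each $s\le z$ satisfies at least one of the two conditions

$$y(s)\le(Z-1)\,y\big((1-b\epsilon)s\big),\qquad y'(s)\le B:=Ce^{2y((\gamma+\epsilon)z)}.$$

The first is a closed condition, and it holds at $s=0$. Integrating from the last point of $[0,s]$ at which it holds gives

$$y(s)\le(Z-1)\,y\big((1-b\epsilon)s\big)+Bz.$$

Apply this $J=\lceil\log(1/\gamma)/(b\epsilon)\rceil$ times, so that $(1-b\epsilon)^J\le\gamma$. The result is $y(z)\le(Z-1)^J[y(\gamma z)+Bz]$, and therefore

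$$y(z)\le(1+z)\exp\!\big[C/\epsilon+2y\big((\gamma+\epsilon)z\big)\big]. \tag{19}$$

With $\epsilon=(1-\gamma)/2$, finitely many applications of Eq. (19) carry any $z$ into $[0,z_*]$. So $y(z)$ is bounded uniformly in $R$, and we may now let $R\to\infty$.

*The iterated logarithm.* Put $z_\infty=1/(1-\gamma)$ and $Y(z)=y(z)+z$. For $z\ge z_\infty$, choose $\epsilon=1/z$ in Eq. (19). This gives, for some $C_1\ge1$,

$$Y(z)\le\exp[C_1Y(\gamma z+1)].$$

The points $z_k=z_\infty+\gamma^{-k}$ satisfy $\gamma z_{k+1}+1=z_k$. Put $X_k=2C_1Y(z_k)\ge2C_1$. Then $X_{k+1}\le2C_1e^{X_k/2}\le e^{X_k}$, so

$$\log^*X_k\le k+\log^*X_0.$$

For large $x$, take $k=\log^*x-\log^*X_0-1$. Then $y(z_k)\le X_k<x$, and Markov's inequality gives

$$\mu(f>x)\le L(0)\,e^{y(z_k)-z_kx}\le L(0)\,e^{-\gamma^{-k}x}\le C\exp\!\big(-cx\,\gamma^{-\log^*x}\big). \tag{20}$$

*The pointwise bound.* Let $\tau(r)=\|q\mathbf 1_{f>r}\|$. A force $f$ must be balanced by forces of which at least one exceeds $f/Z$. Hence

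$$\lambda q(\mathbf f)\le(Z-1)\,\big\|u\mathbf 1_{f'>f/Z}\big\|_{L^2(\mathbb R^d)}\,\big\|u^{*(Z-2)}\big\|_{L^2(\mathbb R^d)}.$$

The transform $v$ of $u$ belongs to $L^Z$ by Eq. (13), and it is bounded because $\mu$ is finite. Since $2(Z-2)\ge Z$, the last norm is finite. Thus $q(\mathbf f)\le C\tau(f/Z)$ for $f\ge Z$.

In particular $q$ is bounded there, so $\tau(x)^2\le C\mu(f>x)$ for $x\ge Z$. It follows that $P(\mathbf f)\le C\mu(f'>f/Z)$ for $f\ge Z^2$. For large $f$ we have $\log^*(f/Z)\ge\log^*f-1$, so Eq. (20) proves the upper bound in Eq. (16).

### C. The lower bound

Appendix C shows that $q$ is bounded away from zero on compact subsets of $\mathbb R^d\setminus\{0\}$. The nondecreasing function

$$V(x)=\max\Big\{1,\ \operatorname*{ess\,sup}_{1/2\le f\le x}\big[-\log q(\mathbf f)\big]\Big\}$$

is therefore finite.

*A grain that sheds force.* Given $\mathbf f_1$, choose an orthonormal basis with $\mathbf f_1=-f\mathbf e_1$. Define

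$$\mathbf n_*=\gamma\mathbf e_1+\sqrt{1-\gamma^2}\,\mathbf e_2,\qquad\mathbf n_\perp=-\sqrt{1-\gamma^2}\,\mathbf e_1+\gamma\mathbf e_2.$$

Let $\mathbf f_3$ range over the unit ball about $s\mathbf n_*+3\mathbf n_\perp$. Let the $Z-3$ forces $\mathbf f_4,\dots,\mathbf f_Z$ range over small fixed balls about $-\mathbf e_2,\pm\mathbf e_3,\dots,\pm\mathbf e_d$. Force balance then determines $\mathbf f_2$.

Suppose that $s\ge s_0$ and $f\ge Ms^2$, where $s_0$ and $M$ are large constants. The angle between $\mathbf n_3$ and $\mathbf e_1$ is at least

$$\theta_0+\arctan(3/s)-\arcsin(1/s)\ge\theta_0+1/s.$$

The angle between $\mathbf n_2$ and $\mathbf e_1$ is at most $Cs/f\le1/s$. Thus contacts 2 and 3 respect steric exclusion. Every other pair of directions is close to a pair with nonpositive inner product. All of these grains therefore lie in $A$.

They also satisfy $f_3\le s+4$ and $f_2=f-\gamma s+O(1)$. So $f_2\le f-\Delta$, where $\Delta=\gamma s-C_2\ge1$ for a constant $C_2$. Keep only these grains in Eq. (5). The factors $f_i^{1-d}$ in $dm_i$ cost at most a power of $f$, and we obtain

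$$-\log q(\mathbf f_1)\le V(f-\Delta)+V(s+4)+C\log f. \tag{21}$$

Starting from $x\ge Ms^2$, at most $x/\Delta$ applications of Eq. (21) bring the argument below $Ms^2$. Hence

$$V(x)\le V(Ms^2)+\frac{x}{\gamma s-C_2}\,\big[V(s+4)+C\log x\big]. \tag{22}$$

*Iteration.* The choice $s=s_0$ gives $V(x)\le Cx\log x$ for $x\ge2$. Now choose $s+4=\log^2x$, so that $V(Ms^2)\le C\log^5x$. With $W(x)=V(x)/x$, Eq. (22) gives, for all $x$ above a large constant $x_*$,

$$1+W(x)\le\frac1\gamma\Big(1+\frac C{\log x}\Big)\big[1+W(\log^2x)\big]. \tag{23}$$

Put $x_0=x$ and $x_{j+1}=\log^2x_j$, and stop when $x_j\le x_*$. Read backwards, the numbers $\log x_j$ at least double at each step. The product of the factors $1+C/\log x_j$ is therefore bounded independently of $x$.

To count the steps, let $\ell_j$ be the $j$-fold logarithm of $x$. By induction, $x_j\le16\ell_j^2$ as long as $\ell_j\ge2$, because $\log16+2\ell\le4\ell$ for $\ell\ge2$. The last such $\ell_j$ is less than $e^2$. Taking $x_*\ge16e^4$, the iteration stops within $\log^*x$ steps.

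Thus $W(x)\le C\gamma^{-\log^*x}$. Since $P=q^2$, this proves the lower bound and completes the proof of Theorem 3.

## VI. Summary and Conclusions

This paper has shown that the granular $H$ functional of Ref. [3] has a true minimum in every dimension, for every bounded fabric factor. The condition $Z=2d$ is what makes this possible. It renders $H$ scale invariant, removes the stress multipliers, and identifies the problem without steric exclusion with the critical Sobolev inequality.

The exponential tail belongs to that idealized problem. Any exclusion angle between $0$ and $\pi/2$, however small, makes the decay faster than every exponential. The decay is nevertheless slower than $\exp(-f\log\log f)$, or any such law with finitely many logarithms. There is no conflict with the exponential fits of Ref. [2]. The result is asymptotic, and $\log^*f$ increases by only one between $f=3$ and $f=10^6$.

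The restriction to a single coordination number cannot simply be dropped. Suppose that a fixed fraction of grains has $Z<2d$. The mixing argument of Eq. (11) bounds $H$ by the average over the populations plus a constant. Dilating the undercoordinated population toward zero force then sends $H$ to $-\infty$. A minimum principle for mixed coordination would need a further constraint.

Several questions are not settled here. Uniqueness of the minimizer has been proved only for $G=1$. Equation (10) proves convergence of $H$ under the recursion, but not convergence of the iterates. It has not been shown that every prescribed fabric arises from a bounded $G$.

Finally, all of the results concern a theory that neglects loops and averages over contact directions together with the forces. Reference [7] explains how this differs from a quenched average. The exact solution, Eq. (15), lacks the power law at weak forces that is observed at jamming [15]. Whether Eq. (16) survives the closure of loops remains open.

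## Appendix A: Compactness of Maximizing Sequences

The argument is a form of concentration compactness [16]. Let $E_R$ be the set of grains with $\max_if_i>e^R\min_if_i$. By dominated convergence, $\eta(E_R)\to0$ as $R\to\infty$. Let $q_k$ be admissible, with $T(q_k)\to\Lambda$.

*The limit is not zero.* Choose $R$ with $\eta(E_R)^{1/2}<\Lambda/2$. For a grain outside $E_R$, all forces lie in one of the windows

$$I_j=\{jR\le\log f\le(j+2)R\},\qquad j\in\mathbb Z.$$

These windows have equal, finite $\omega$-measure and cover almost every point twice. By Eqs. (6) and (7) and Hölder's inequality,

$$T(q_k)\le\frac\Lambda2+\sum_j\|\phi_k\mathbf 1_{I_j}\|_{L^{Z'}}^Z\le\frac\Lambda2+C\sup_j\|\phi_k\mathbf 1_{I_j}\|_{L^{Z'}}^{Z-2}.$$

For large $k$, some window therefore has $L^{Z'}$ norm at least $c$. Since $1<Z'<2$ and the $L^2$ norm is at most 1, interpolation bounds its $L^1$ norm below as well.

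Dilate $q_k$ so that this window is $I_0$, and pass to a weakly convergent subsequence. The limit $q$ is even and nonnegative. It is nonzero, because $\int_{I_0}\phi_k\,d\omega\ge c$.

*The map $\mathcal T$ passes to the limit.* Let $\psi$ be bounded, with compact support away from the origin. By Eq. (7), the contribution of $E_R$ to $T(\psi,q_k,\dots,q_k)$ tends to zero as $R\to\infty$, uniformly in $k$. The same is true with $q$ in place of $q_k$.

Outside $E_R$, integrate out $\mathbf f_1$. What remains is the integral of $\prod_{i\ge2}q_k(\mathbf f_i)$ against the kernel $G\,\psi(-\mathbf F)|\mathbf F|^{1-d}\mathbf 1_{E_R^c}$, where $\mathbf F=\sum_{i\ge2}\mathbf f_i$. This kernel is bounded and compactly supported, so it is square integrable. Tensor powers of a weakly convergent sequence converge weakly, and so this part converges.

Such $\psi$ are dense in $L^2(m)$, and $\mathcal Tq_k$ is bounded in norm. Hence $\mathcal Tq_k$ converges weakly to $\mathcal Tq$.

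## Appendix B: Integrability of Stationary States

This appendix holds for every $G\le1$. It uses a self-consistent bound on the tail norm, in the manner of Ref. [17]. Put $q_{>r}=q\mathbf 1_{f>r}$ and $\tau(r)=\|q_{>r}\|$. Equation (5) and force balance give

$$\lambda\tau(r)^2\le(Z-1)\,T(q_{>r},q_{>r/Z},q,\dots,q).$$

Split each of the last $Z-2$ factors at $f=\sqrt r$. By Eq. (7), the terms containing at least one upper part total at most $C\tau(\sqrt r)\,\tau(r)\,\tau(r/Z)$.

In the remaining term, apply Young's inequality with the first two factors in $L^2(\mathbb R^d)$ and the others in $L^1(\mathbb R^d)$. The required norms are

$$\|u\mathbf 1_{f>r}\|_{L^2}\le r^{(1-d)/2}\tau(r),\qquad\|u\mathbf 1_{f\le\sqrt r}\|_{L^1}\le Cr^{1/4}.$$

Altogether,

$$\tau(r)\le C\big[\tau(\sqrt r)+r^{(1-d)/2}\big]\,\tau(r/Z).$$

The bracket tends to zero, so $\tau$ decays faster than every power. In particular the stress is finite. The Cauchy–Schwarz inequality on dyadic shells also gives $\int q\,dm<\infty$.

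## Appendix C: Positivity of Stationary States

Assume the hypothesis of Theorem 3. Let $U$ be the open set of nonzero vectors near which $q$ is essentially bounded below by a positive constant. Call a balanced grain *regular* if its forces are nonzero and $\mathbf n_i\cdot\mathbf n_j<\gamma$ for all $i\ne j$. Almost every grain is regular.

Since $T(q)>0$, there are a constant $c>0$ and a regular grain whose forces $\mathbf f_i$ are all density points of $\{q\ge c\}$. Let $Q_i$ be the part of this set in a small ball about $\mathbf f_i$. Near $\mathbf f_1$, Eq. (5) bounds $q(\mathbf f)$ below by a positive multiple of

$$(\mathbf 1_{Q_2}*\cdots*\mathbf 1_{Q_Z})(-\mathbf f).$$

This function is continuous, and it is positive at $\mathbf f_1$ by the density property. So $\mathbf f_1\in U$, and likewise every $\mathbf f_i\in U$.

Choose $\delta>0$ so that moving each force by at most $2\delta$ keeps it nonzero and preserves the strict steric inequalities. Suppose that the open balls of radius $r$ about all the $\mathbf f_i$ lie in $U$, and that $(Z-1)r\le\delta$. Any displacement of one force by less than $(Z-1)r$ can be balanced by displacing each of the others by less than $r$. Equation (5) then puts the balls of radius $(Z-1)r$ in $U$. Starting from $r=\delta/(Z-1)^k$ with $k$ large, we conclude that the balls of radius $\delta$ lie in $U$.

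Finally, consider the pairs $(a,O)$ of a dilation and a rotation for which every $aO\mathbf f_i$ lies in $U$. They form a nonempty open subset of the connected group $\mathbb R_+\times SO(d)$. The subset is also closed, since the preceding paragraph puts a ball of radius $a\delta$ about each $aO\mathbf f_i$ in $U$. It is therefore the whole group, and $U=\mathbb R^d\setminus\{0\}$.

## References

[1] S. F. Edwards and R. B. S. Oakeshott, Physica A **157**, 1080 (1989).

[2] P. T. Metzger, Phys. Rev. E **70**, 051303 (2004), arXiv:cond-mat/0403034.

[3] P. T. Metzger, *An H theorem for contact forces in granular materials*, arXiv:cond-mat/0606298.

[4] P. T. Metzger and C. M. Donahue, Phys. Rev. Lett. **94**, 148001 (2005), arXiv:cond-mat/0503416.

[5] S. N. Coppersmith, C.-h. Liu, S. Majumdar, O. Narayan, and T. A. Witten, Phys. Rev. E **53**, 4673 (1996).

[6] J. Brujić *et al.*, arXiv:cond-mat/0210136; D. Grinev, arXiv:2202.12976.

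[7] L. Bo, R. Mari, C. Song, and H. A. Makse, Soft Matter **10**, 7379 (2014), arXiv:1310.7973.

[8] A. R. T. van Eerd, W. G. Ellenbroek, M. van Hecke, J. H. Snoeijer, and T. J. H. Vlugt, Phys. Rev. E **75**, 060302 (2007); B. P. Tighe, J. H. Snoeijer, T. J. H. Vlugt, and M. van Hecke, Soft Matter **6**, 2908 (2010).

[9] J. S. Yedidia, W. T. Freeman, and Y. Weiss, IEEE Trans. Inf. Theory **51**, 2282 (2005).

[10] E. A. Carlen and D. Cordero-Erausquin, Geom. Funct. Anal. **19**, 373 (2009).

[11] R. E. Blahut, IEEE Trans. Inf. Theory **18**, 460 (1972).

[12] E. H. Lieb, Ann. Math. **118**, 349 (1983).

[13] A. Cotsiolis and N. K. Tavoularis, J. Math. Anal. Appl. **295**, 225 (2004).

[14] A. V. Bobylev, I. M. Gamba, and V. A. Panferov, J. Stat. Phys. **116**, 1651 (2004).

[15] P. Charbonneau, E. I. Corwin, G. Parisi, and F. Zamponi, Phys. Rev. Lett. **114**, 125504 (2015).

[16] P.-L. Lions, Rev. Mat. Iberoam. **1**, no. 1, 145 (1985).

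[17] D. Hundertmark and Y.-R. Lee, Commun. Math. Phys. **286**, 851 (2009).
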